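\documentclass{article}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\eps}{\varepsilon}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}

\begin{document}

\title{Scattering Solutions in Networks of Thin Fibers:\\
a Short Proof of the Small Diameter Asymptotics}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A short proof is given of the Molchanov--Vainberg theorem on scattering
solutions in a network of thin fibers. The problem in the network and the
problem on the limiting graph are written as two linear equations for mode
amplitudes, which differ by an exponentially small operator. The exceptional
frequencies are controlled by one application of the residue theorem.
Different cross-sections and any number of propagating modes are allowed. The
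remainder estimate is obtained with explicit rates and with two corrections to
its original form. Examples show that both corrections are necessary.
\end{abstract}

\section{Setting of the problem and statement of the results}

The subject of this paper is the Dirichlet problem
\begin{equation}\label{helm}
-\eps^2\Delta u=\lambda u\quad\text{in }\Omega_\eps,\qquad
u=0\quad\text{on }\partial\Omega_\eps,
\end{equation}
in a network of thin wave guides, and the theorem of Molchanov and Vainberg
\cite[Theorem 6]{MV1} which reduces it, as $\eps\to0$, to a problem on a graph.

The domain $\Omega_\eps\subset\mathbb R^d$, $d\ge2$, has a smooth boundary. It
is made of finitely many \emph{channels}
$C_{j,\eps}=\{(t,y):0<t<l_j,\ y\in\eps\omega_j\}$, with bounded cross-sections
and lengths $l_j\le\infty$, attached along their bases to bounded
\emph{junctions}. Channels and junctions correspond to the edges and the
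vertices $v$ of a metric graph $\Gamma$. As in \cite{MV1}, we assume that each
junction, with the adjacent channels continued to infinity, is the
$\eps$-contraction of a fixed \emph{spider domain} $\Omega_v$ with a fixed
junction $J_v$. Let $d(t)=\min(t,l_j-t)$, and let $l_*$ be the length of the
shortest finite channel (any positive number if there is none).

A finite channel has two \emph{ends} $e,\bar e$, and an infinite channel has
one. When an end is specified, $t$ is measured from it. The coordinate $y$ is
the same for both ends. Let $\lambda_{j,0}<\lambda_{j,1}\le\dots$ be the
Dirichlet eigenvalues of $\omega_j$ (the \emph{thresholds}), and let
$\varphi_{j,n}$ be real orthonormal eigenfunctions, $\varphi_{j,0}>0$. A
\emph{mode} is a pair $p=(e,n)$. If $e$ is an end of the $j$-th channel, we put
\[
\lambda_p=\lambda_{j,n},\qquad \varphi_p=\varphi_{j,n},\qquad
k_p=\sqrt{\lambda-\lambda_p},\qquad \bar p=(\bar e,n).
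\]
Fix a compact interval $l\subset\mathbb R$ free of thresholds, and let
$\lambda\in l$. A mode is \emph{open} if $\lambda_p<\lambda$, and then $k_p>0$.
Otherwise it is \emph{closed}, and $k_p=i|k_p|$. Let $\kappa>0$ be the minimum
of $|k_p|$ over all closed modes and all $\lambda\in l$. The incident wave is
specified by an open mode $p_0$ of an infinite channel. We write
$a^0_{p_0}=1$ and $a^0_p=0$ for $p\ne p_0$.

\begin{definition}
A scattering solution in $\Omega_\eps$ is a solution $\Psi$ of (\ref{helm})
which, in every infinite channel, differs by an exponentially decaying function
from a sum
\[
\sum\bigl(a^0_pe^{-ik_pt/\eps}+b_pe^{ik_pt/\eps}\bigr)\varphi_p(y/\eps)
\]
over the open modes of that channel.
\end{definition}

For a spider domain $\Omega_v$, the coefficients $b_p$ form a column of the
\emph{scattering matrix} $T_v(\lambda)$, whose columns are indexed by the
incident waves. We shall see that $T_v$ is well defined for all but finitely
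many $\lambda\in l$. Let $D_v$ be the diagonal matrix of the numbers $k_p$ for
the open modes at $v$.

\begin{definition}
A scattering solution on $\Gamma$ is a vector function $\varsigma$ with one
component $\varsigma_{j,n}$ on the $j$-th edge for every
$\lambda_{j,n}<\lambda$, and with the following properties. Each component
satisfies $\eps^2\varsigma_{j,n}''+(\lambda-\lambda_{j,n})\varsigma_{j,n}=0$,
so that, seen from an end, it has the form
\begin{equation}\label{sig}
\hat a_pe^{-ik_pt/\eps}+\hat b_pe^{ik_pt/\eps}.
\end{equation}
On the infinite edges $\hat a_p=a^0_p$. At each vertex $v$, the vector
$\varsigma^{(v)}$ of the components on the adjacent ends satisfies the gluing
condition (GC)
\begin{equation}\label{gc}
\eps(I+T_v)D_v^{-1}\frac{d}{dt}\varsigma^{(v)}+i(I-T_v)\varsigma^{(v)}=0,
\qquad t=0.
\end{equation}
\end{definition}

The \emph{amplitude} of $\varsigma$ is $A=\max_p|\hat a_p|\ge1$. The
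\emph{remainder} $r$ is defined in $C_{j,\eps}$ by
\[
\Psi=\sum_{n:\,\lambda_{j,n}<\lambda}\varsigma_{j,n}(t)\varphi_{j,n}(y/\eps)+r .
\]

\begin{definition}
Sets $l(\eps)\subset l$ form a thin family if there are $c_1$ and $\beta>0$
with the following property. For each $\delta>0$ one can find $c_2$ such that
$c_1$ intervals of length $\delta$ and $c_2/\eps$ intervals of length
$c_2e^{-\beta/\eps}$ suffice to cover $l(\eps)$.
\end{definition}

The measure of the sets of a thin family tends to zero. Below, $\eps$ is
sufficiently small, and constants do not depend on $\eps$, on $\lambda\in l$,
or on the point of the domain.

\begin{theorem}\label{main}
Let $0<\eta<\kappa l_*/4$. There is a thin family $l(\eps)$, with $c_1=0$, such
that the following holds for $\lambda\in l\setminus l(\eps)$ and for every
incident wave.

(1) The scattering solutions $\Psi$ and $\varsigma$ exist and are unique, and
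$A\le Ce^{\eta/\eps}$.

(2) At all points of all channels, finite or infinite,
\begin{equation}\label{est}
|r|\le CAe^{-\kappa d(t)/\eps}+Ce^{-(\kappa l_*-4\eta)/\eps}.
\end{equation}

Moreover, there is $\nu\ge1$ such that, for all $M\ge1$, the set of these
$\lambda$ for which $A>M$ has measure at most $CM^{-1/\nu}$.
\end{theorem}

Given $0<\rho<R$, take $\eta=\min(\kappa l_*/8,\kappa\rho/2)$ and
$\gamma=\min(\kappa/2,\kappa l_*/(2R))$. Then Theorem \ref{main} yields the
asymptotics in the form used in \cite{MV1}.

\begin{corollary}\label{cor}
For any $0<\rho<R$ there are $\gamma>0$ and a thin family $l(\eps)$ such that,
uniformly in $\lambda\in l\setminus l(\eps)$,
\[
|r|\le Ce^{-\gamma d(t)/\eps}\ \ \text{if }\rho\le d(t)\le R,\qquad
|r|\le CAe^{-\gamma d(t)/\eps}\ \ \text{if }d(t)\le\rho .
\]
\end{corollary}

Read literally, \cite[Theorem 6]{MV1} claims more in two respects. The factor
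$A$ is absent even at the bases of the channels, and $\gamma$ does not depend
on the bounded region under consideration, that is, on $R$. We do not prove
these two claims, because they are false.

\begin{theorem}\label{sharp}
(1) There are a planar network and an interval $l$ such that, for every $M$,
the measure of the set of $\lambda\in l$ for which $\sup|r|>M$ on a finite
channel stays bounded away from zero as $\eps\to0$.

(2) There are a planar network, an interval $l$ and constants $c,c'>0$ such
that, for all $\lambda\in l$, we have $A=1$ and
$\sup_y|r(t,y)|\ge ce^{-c'/\eps}$ for every $t$ in one of the infinite
channels.
\end{theorem}

\textbf{Remarks.} 1. The factor $A$ has a simple origin. The closed modes
excited at a junction are proportional to the waves which arrive there, and
these waves are large near a resonance. The same loss is present in the last
step of the proof in \cite{MV1}, where the auxiliary density is bounded only
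by a multiple of $e^{\gamma/2\eps}$.

2. By the last statement of Theorem \ref{main}, the factor $A$ can be replaced
by a constant $M$ if one discards a further set of measure $O(M^{-1/\nu})$. By
Theorem \ref{sharp}, such a set cannot in general be thin.

3. In other respects Theorem \ref{main} is stronger than the original
statement. The rates are explicit, intervals of length $\delta$ are not needed,
and (\ref{est}) holds along the whole of each infinite channel.

\medskip
The GC (\ref{gc}) and the asymptotics are due to Molchanov and Vainberg. Their
proof \cite{MV1} continues the resolvent analytically by means of a parametrix,
glues the resolvents of the spider domains by a second parametrix, and applies
two lemmas on small values of smooth functions and of exponential sums. They
gave a simplified treatment in \cite{MV2}, which is the closest work known to
us. It concentrates on equal cross-sections and one propagating mode, and is
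organized around truncated resolvents and the asymptotics of the resolvent in
$\Omega_\eps$. In that setting the exceptional set is already an exponentially
small neighborhood of finitely many $\eps$-dependent points; see the
restatement in \cite[Theorem 4]{MV3}. For compact networks, Grieser \cite{Gr}
obtained eigenvalues and eigenfunctions with exponential accuracy from the
homogeneous form of equation (\ref{graph}) below, taking the scattering theory
of the junctions as known.

The proof given here needs no parametrix, no cut-off estimates and no resolvent
in $\Omega_\eps$. Its ingredients have a long history. Keeping the closed modes
in the scattering matrix of a junction is the generalized scattering matrix
technique of microwave engineering \cite{Pa}; see \cite{GJRS} for a recent
numerical study of merging junctions. Dirichlet-to-Neumann maps were applied to
networks in \cite{MPP}, and \cite{MV2} mentions them as an option for fixed
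$\eps$. Equation (\ref{graph}) is the usual one for quantum graphs \cite{KS}.
Bounding a determinant from below by means of an upper bound and one value in
the upper half plane is standard in resonance theory, where Jensen's formula
and Cartan's lemma are used \cite{Z}. We use Hermite's interpolation formula
instead. The example in Theorem \ref{sharp}(1) transfers to wave guides the
mechanism of topological resonances \cite{GSS,CT}.

Section 2 reduces the problem in $\Omega_\eps$ to one exact equation for the
amplitudes. Section 3 compares this equation with the one on the graph and
proves Theorem \ref{main}. The proof of Theorem \ref{sharp} is placed at the
end and is not needed for Theorem \ref{main}. No result of the papers just
listed is used.

\section{Analytic properties of the scattering operator $S_\lambda$}

We stretch all lengths by the factor $1/\eps$, put $s=t/\eps$, and keep the
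letter $y$ for the stretched transversal coordinate. The junctions become the
fixed domains $J_v$, and the channels have lengths $l_j/\eps$. Denote by $J$
and $\widehat\Omega$ the disjoint unions of the $J_v$ and of the $\Omega_v$.

Let $X$ be the Hilbert space of sequences $a=(a_p)$, indexed by all modes, with
$\|a\|^2=\sum\sqrt{\lambda_p}\,|a_p|^2$. Let $\Pi$ be the projection onto the
finite-dimensional subspace $X_0$ which corresponds to the open modes. For
$u\in H^1_0(\widehat\Omega)$ and $p=(e,n)$, let $u_p$ be the coefficient of
$\varphi_p$ in the trace of $u$ on the base of $e$, and put $\tau u=(u_p)$.

Let $W$ be the closed subspace of $H^1_0(\widehat\Omega)$ formed by the
functions which are harmonic in the channels. Such a function equals
$\sum_nu_pe^{-\sqrt{\lambda_p}\,s}\varphi_p$ in a channel. Thus it is
determined by its restriction to $J$, and its Dirichlet integral is
\[
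\|u\|_W^2=\int_J|\nabla u|^2dx+\|\tau u\|^2 .
\]
By the Friedrichs inequality this is a Hilbert norm on $W$, and by the Rellich
theorem the embedding $W\to L^2(J)$ is compact. Every function from
$H^1_0(\widehat\Omega)$ coincides on $J$ with an element of $W$.

Let $Q$ be the complex plane cut along the vertical rays going down from the
thresholds. The functions $k_p(\lambda)$ extend analytically from $l$ to $Q$,
and $\re k_p>0$ when $\im\lambda>0$. For $\lambda\in Q$, define an operator
$B_\lambda$ in $W$ by
\[
(B_\lambda u,w)_W=\int_J(\nabla u\cdot\nabla\bar w-\lambda u\bar w)\,dx
-i\sum_pk_pu_p\bar w_p .
\]
When $B_\lambda$ is invertible and $a\in X$, let $u=G_\lambda a\in W$ be the
solution of
\begin{equation}\label{G}
(B_\lambda u,w)_W=-2i\sum_pk_pa_p\bar w_p\quad\text{for all }w\in W,
\end{equation}
and put $S_\lambda a=\tau G_\lambda a-a$. None of these operators depends on
$\eps$. We often omit the index $\lambda$.

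\begin{lemma}\label{an}
The operators $B_\lambda^{-1}$, $G_\lambda:X\to W$ and $S_\lambda:X\to X$ are
meromorphic in $Q$. The operators $G_\lambda\Pi$ and $S_\lambda\Pi$ have no
poles on $l$.
\end{lemma}

\textbf{Proof.} We have $-ik_p/\sqrt{\lambda_p}\to1$ as $\lambda_p\to\infty$,
locally uniformly in $Q$. Hence $B_\lambda-I$ is compact and analytic. Also
$B_0=I$. By the analytic Fredholm theorem \cite[Theorem VI.14]{RS}, such a
family on a connected open set is invertible off a discrete set, and its
inverse is meromorphic. This proves the first statement.

Let $a\in X_0$ and $u=G_\lambda a$. The imaginary part of (\ref{G}) with $w=u$
is
\begin{equation}\label{flux}
\im\lambda\,\|u\|^2_{L^2(J)}+\sum_p\re k_p\,|u_p|^2
=2\re\sum_{p\text{ open}}k_pa_p\bar u_p .
\end{equation}
Take $\lambda=\mu+i\delta$ with $\mu\in l$ and $\delta\downarrow0$. For open
$p$, the numbers $\re k_p$ are bounded away from zero, and
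$2|k_pa_pu_p|\le\re k_p\,|u_p|^2+C|a_p|^2$. Therefore
$\|u\|_{L^2(J)}\le C\delta^{-1/2}\|a\|$. A pole of $G_\lambda a$ at $\mu$ would
give $\|u\|_{L^2(J)}\ge c/\delta$, since a nonzero element of $W$ cannot vanish
on $J$. The lemma is proved.

\medskip
Let $\Lambda$ be the finite set of poles of $B_\lambda^{-1}$ on $l$, and let
$q\ge1$ be a bound for their orders. The parameter $\eps$ enters the problem
only through the operator $E$ in $X$ which carries waves along the channels:
\[
(Eb)_p=e^{ik_pl_j/\eps}\,b_{\bar p}\ \ \text{if }l_j<\infty,\qquad
(Eb)_p=0\ \ \text{if }l_j=\infty .
\]
It commutes with $\Pi$, and for $\lambda\in l$
\begin{equation}\label{E}
\|E\|\le1,\qquad \|E(I-\Pi)\|\le\theta:=e^{-\kappa l_*/\eps}.
\end{equation}

\begin{lemma}\label{red}
For $\lambda\in l\setminus\Lambda$, the scattering solutions $\Psi$ are in
one-to-one correspondence with the solutions $a\in X$ of
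\begin{equation}\label{net}
(I-ES)a=a^0 .
\end{equation}
Here $\Psi=Ga$ in $J$ and, with $b=Sa$,
\begin{equation}\label{ser}
\Psi=\sum_n\bigl(b_pe^{ik_ps}+b_{\bar p}\,e^{ik_p(l_j/\eps-s)}\bigr)\varphi_p(y),
\qquad p=(e,n),
\end{equation}
in a finite channel with the end $e$. In an infinite channel, the second term
in the parentheses is replaced by $a^0_pe^{-ik_ps}$.
\end{lemma}

\textbf{Proof.} Consider the solutions in the channels which are $H^1$ on
bounded sets, vanish on the lateral boundary and have the required behavior at
infinity. By separation of variables, they are exactly the series (\ref{ser})
with $b\in X$. Put $a=a^0+Eb$. Then every such series reads
$\sum_n(a_pe^{-ik_ps}+b_pe^{ik_ps})\varphi_p$. On the bases it has the
coefficients $a_p+b_p$, and its $s$-derivative has the coefficients
$ik_p(b_p-a_p)$.

The restriction to $J$ of a function $u\in W$ joins this series into a locally
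$H^1$ function if and only if $\tau u=a+b$. By Green's formula in the channels,
the joined function is a weak (hence smooth) solution of the Dirichlet problem
if and only if
\[
\int_J(\nabla u\cdot\nabla\bar w-\lambda u\bar w)\,dx
=i\sum_pk_p(b_p-a_p)\bar w_p\quad\text{for all }w\in W .
\]
With $b=\tau u-a$, this is (\ref{G}). So the two conditions say that $u=Ga$ and
$b=Sa$, and the relation $a=a^0+Eb$ becomes (\ref{net}). The lemma is proved.

\medskip
For spider domains $E=0$. Hence Lemma \ref{red} shows that the operator
$T=\Pi S\Pi$ in $X_0$ is the direct sum of the matrices $T_v$. By Lemma
\ref{an}, $T$ is analytic and bounded in a fixed complex neighborhood of $l$.

\section{Asymptotics of scattering solutions as $\eps\to0$}

We first write the problem on $\Gamma$ in the same terms. The coefficients in
(\ref{sig}) form vectors $\hat a,\hat b\in X_0$. The expressions (\ref{sig})
from the two ends of each finite edge agree, and the conditions at infinity
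hold, if and only if $\hat a=a^0+E\hat b$. The left-hand sides of (\ref{gc})
form the vector
\[
i(I+T)(\hat b-\hat a)+i(I-T)(\hat a+\hat b)=2i(\hat b-T\hat a).
\]
Thus the problem on the graph is equivalent to
\begin{equation}\label{graph}
(I-ET)\hat a=a^0,\qquad \hat b=T\hat a,\qquad \hat a\in X_0 .
\end{equation}
The next two lemmas bound the inverse of the matrix $I-ET$.

\begin{lemma}\label{int}
Let $g$ be analytic in a neighborhood of the disk $|z|\le5$, let $|g|\le M$ in
this disk, and let $|g(i)|\ge c>0$. There are $\nu\ge1$ and $C$, depending only
on $M$ and $c$, such that for every $\sigma>0$ the set
$\{z\in[-1,1]:|g(z)|\le\sigma\}$ is covered by $\nu$ intervals of length
$C\sigma^{1/\nu}$.
\end{lemma}

\textbf{Proof.} Choose an integer $\nu\ge1$ with
$\frac54M2^{-\nu-1}\le c/2$. Suppose that the set contains points
$z_0,\dots,z_\nu$ at mutual distances at least $h>0$, and put
$P(z)=\prod(z-z_m)$. By the residue theorem,
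\[
\frac{g(i)}{P(i)}=\frac1{2\pi i}\oint_{|z|=5}\frac{g(z)\,dz}{(z-i)P(z)}
-\sum_{m=0}^{\nu}\frac{g(z_m)}{(z_m-i)P'(z_m)} .
\]
Hence $c\,2^{-\nu-1}\le\frac54M4^{-\nu-1}+(\nu+1)\sigma h^{-\nu}$. By the
choice of $\nu$, this gives $h\le C_0\sigma^{1/\nu}$ with $C_0=C_0(M,c)$. Now
take $h=2C_0\sigma^{1/\nu}$. A maximal $h$-separated subset of our set has at
most $\nu$ points, and their $h$-neighborhoods cover the set. The lemma is
proved.

\begin{lemma}\label{inv}
There are $\nu$ and $C$ such that, for small $\eps$ and every $K>0$, the
operator $I-ET$ in $X_0$ has an inverse of norm at most $K$ for all
$\lambda\in l$ outside $C/\eps$ intervals of length $C\eps K^{-1/\nu}$.
\end{lemma}

\textbf{Proof.} Let $\mu\in l$ and $\lambda=\mu+\eps Hz$, $|z|\le5$, where $H$
is a constant. For an open mode of a finite channel, Taylor's formula gives
\[
|e^{ik_p(\lambda)l_j/\eps}|
=\exp\Bigl(-\frac{l_jH\im z}{2k_p(\mu)}+O(\eps H^2)\Bigr).
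\]
Since $T$ is bounded near $l$, we can fix $H$ so large that $\|ET\|\le1/2$ at
$z=i$ for all $\mu\in l$ and all small $\eps$. With this $H$, the matrix $ET$
is bounded in the disk $|z|\le5$ uniformly in $\mu$ and $\eps$. So Lemma
\ref{int} applies to $g(z)=\det(I-ET)$, with $c=2^{-\dim X_0}$ and with $M$
independent of $\mu$ and $\eps$. By Cramer's rule,
$\|(I-ET)^{-1}\|\le C_1/|g|$. It remains to take $\sigma=C_1/K$ and to cover
$l$ by $O(1/\eps)$ intervals $[\mu-\eps H,\mu+\eps H]$. The lemma is proved.

\medskip
\textbf{Proof of Theorem \ref{main}.}
\textit{Step 1. The exceptional set.} Put $K=e^{\eta/\eps}$, so that
$K^4\theta=e^{-(\kappa l_*-4\eta)/\eps}\to0$. Let $l(\eps)$ consist of the
points of $l$ which lie in the intervals of Lemma \ref{inv} or within distance
$K^{-1/q}$ of $\Lambda$. This family is thin, with $c_1=0$ and
$\beta=\eta/\max(\nu,q)$. For $\lambda\in l\setminus l(\eps)$, Lemmas \ref{an}
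and \ref{inv} give
\[
\|(I-ET)^{-1}\|\le K,\qquad \|G\|+\|S\|\le CK,\qquad \|G\Pi\|+\|S\Pi\|\le C .
\]
In particular, (\ref{graph}) has a unique solution, and
$A\le C\|(I-ET)^{-1}\|\le CK$. The last statement of the theorem follows from
the first of these two inequalities and Lemma \ref{inv}, applied with $M/C$ in
place of $K$.

\textit{Step 2. Comparison of (\ref{net}) and (\ref{graph}).} Write $ES=F+F'$,
where $F=E\Pi S$ and $F'=E(I-\Pi)S$. The operator $F$ maps $X$ into $X_0$ and
equals $ET$ on $X_0$. Therefore
\[
(I-F)^{-1}=I+(I-ET)^{-1}F,\qquad \|(I-F)^{-1}\|\le CK^2 .
\]
By (\ref{E}), $\|F'\|\le CK\theta$. Since $K^3\theta\to0$, the Neumann series
shows that $I-ES$ is invertible and $\|(I-ES)^{-1}\|\le CK^2$. By Lemma
\ref{red}, $\Psi$ exists and is unique. This proves (1).

Next, $(I-ES)(a-\hat a)=F'\hat a$. Here $\|F'\hat a\|\le C\theta A$, because
$S\Pi$ is bounded. So $\|a-\hat a\|\le CK^2\theta A\le CK^3\theta$, and
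\begin{equation}\label{diff}
\|a-\hat a\|+\|Ga-G\hat a\|_W+\|b-S\hat a\|\le CK^4\theta .
\end{equation}
As $\hat b=\Pi S\hat a$ and $A\ge1$, it follows that
\begin{equation}\label{amp}
\|\Pi b-\hat b\|\le CK^4\theta,\qquad \|Ga\|_W+\|b\|\le CA .
\end{equation}

\textit{Step 3. The remainder.} The function $r$ is the series (\ref{ser}) with
$b-\hat b$ in place of $b$ and without the incident wave. We estimate its
closed modes by the second inequality in (\ref{amp}), and its open modes by the
first. On each cross-section this gives
\[
\|r(s,\cdot)\|_{L^2(\omega_j)}\le CAe^{-\kappa d(t)/\eps}+CK^4\theta .
\]
To pass to pointwise bounds we use the standard local estimate
\cite[Theorems 8.17 and 8.25]{GT}: a solution of $-\Delta u=\lambda u$ which
vanishes on a part of the boundary is bounded by a constant times its $L^2$
norm, on compact subsets of the union of the domain and that part. If
$d(t)\ge\eps$, we apply it to $r$ in the piece of the channel of length $2$
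centered at $s$, and obtain (\ref{est}). If $d(t)<\eps$, we apply it to $\Psi$
in the fixed domain formed by the nearest junction and the adjacent pieces of
channels of length $2$. By (\ref{amp}), the $L^2$ norm of $\Psi$ there is at
most $CA$. Since also $|\varsigma|\le CA$, we get $|r|\le CA$, which implies
(\ref{est}) at such points. Theorem \ref{main} is proved.

\medskip
We turn to the examples, and begin with two observations.

(a) For $\lambda\in l$, identity (\ref{flux}) says that
$\sum k_p|(Ta)_p|^2=\sum k_p|a_p|^2$ for all $a\in X_0$.

(b) If $e\ne e'$ are ends at the same junction, then the entry of $S_\lambda$
which takes the mode $p=(e,0)$ to the mode $(e',0)$ has only finitely many
zeros on $l$. Indeed, it is meromorphic in $Q$, so it is enough to show that it
is positive at $\lambda=0$. Let $a$ be the coordinate vector of $p$. The
computation in Lemma \ref{red} shows that $G_0a$ continues from $J_v$ to a real
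harmonic function in $\Omega_v$ which vanishes on the boundary. At infinity
this function is $e^{\sqrt{\lambda_p}\,s}\varphi_p+o(1)$ in the channel of $e$,
and $o(1)$ in the other channels. By the maximum principle it is positive. The
entry in question is its coefficient of $\varphi_{(e',0)}>0$ on the base of
$e'$.

\medskip
\textbf{Proof of Theorem \ref{sharp}.}
\textit{Part (1).} Let all cross-sections be $(0,\pi)$ and let $l=[2,3]$. Each
end then has one open mode, with $k=\sqrt{\lambda-1}$. Take a smooth T-shaped
junction with ends $0,1,2$ and with a mirror symmetry which exchanges $1$ and
$2$. Channel $0$ is infinite. Channels $1$ and $2$ have lengths $l_1,l_2$ with
an irrational ratio, and are closed by identical smooth convex caps (junctions
with one end). Let $\xi$ be the reflection coefficient of a cap. For the
T-junction put
\[
t_0=T_{10}=T_{20},\qquad t_1=T_{11}=T_{22},\qquad t_2=T_{12}=T_{21}.
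\]
The vector $(0,1,-1)$ is an eigenvector of its scattering matrix, with the
eigenvalue $t_1-t_2$. By (a), $|\xi|=|t_1-t_2|=1$ and $|t_2|\le1$.

Let $\hat a_1,\hat a_2$ be the amplitudes arriving at the T-junction from the
finite edges, and put
\[
\zeta_j=e^{-2ikl_j/\eps},\qquad w_j=\zeta_j/\xi-(t_1-t_2),\qquad j=1,2 .
\]
Equation (\ref{graph}) gives $w_j\hat a_j=t_0+t_2(\hat a_1+\hat a_2)$, whence
\begin{equation}\label{ex}
\bigl[w_1w_2-t_2(w_1+w_2)\bigr]\hat a_1=t_0w_2 .
\end{equation}
Regard $(\lambda,\zeta_1,\zeta_2)$ as a free point of $l\times\mathbb T^2$,
where $\mathbb T$ is the unit circle. Let $U_M$ be the open set on which
$|t_0w_2|>M|w_1w_2-t_2(w_1+w_2)|$. It is not empty. Indeed, by (b) there is
$\lambda$ with $t_0\ne0$. For $\zeta_{1,2}=\xi(t_1-t_2)e^{\pm i\phi}$ and
$\delta=2|\sin(\phi/2)|$ we have $|w_j|=\delta$ and $|w_1+w_2|=\delta^2$. So
this point lies in $U_M$ if $0<2M\delta<|t_0|$.

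By the Riemann--Lebesgue lemma and the irrationality of $l_1/l_2$,
\[
\int_lf(\lambda)\,\zeta_1^{n_1}\zeta_2^{n_2}\,d\lambda\to0\qquad(\eps\to0)
\]
for continuous $f$ and integers $(n_1,n_2)\ne(0,0)$. Thus the curve
$\lambda\mapsto(\lambda,\zeta_1,\zeta_2)$ becomes equidistributed in
$l\times\mathbb T^2$. The set of $\lambda$ for which it lies in $U_M$ therefore
has measure bounded away from zero. This remains true after $l(\eps)$ is
removed, and by (\ref{ex}) we have $|\hat a_1|>M$ on the remaining set.

We claim that the scattering solution of the capped half-strip has a nonzero
closed part for every $\lambda\in l$. (On $\Lambda$ this solution is defined by
continuity, using Lemma \ref{an}.) Otherwise it would be a nonzero multiple of
$(e^{-iks}+\xi e^{iks})\sin y$ in the strip and, by analyticity, in the cap.
The zeros of this function form a rectangular grid of lines, which cannot
contain the smooth boundary of a capped half-strip. By continuity, the $L^2$
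norm of the closed part on the base of the cap is at least some $c>0$ on all of
$l$.

The wave of $\varsigma$ which arrives at the cap of channel $1$ has modulus
$|\hat a_1|$. By (\ref{diff}), the closed part of $\Psi$ on the base of this
cap has $L^2$ norm at least $c|\hat a_1|-o(1)\ge cM-o(1)$. This is also the
closed part of $r$. Since $M$ is arbitrary, (1) follows.

\textit{Part (2).} Join two infinite strips with cross-section $(0,\pi)$,
through two smooth junctions, by a channel of length $l_*$ with cross-section
$(0,\pi/2)$. For $\lambda\in[2,3]$ the finite channel has no open modes. Hence
$A=1$, and $\varsigma=0$ on the infinite edge which does not carry the incident
wave. Let $s_1$ be the entry of $S$ from the incident mode to the lowest mode
of the finite channel at the first junction. Let $s_2$ be the entry from that
lowest mode to the open mode at the second junction. By (b), there is an
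interval $l\subset[2,3]$ on which $B_\lambda$ is invertible and $s_1s_2\ne0$.
On this interval (\ref{net}) gives $b=Sa^0+SESa^0+O(\|E\|^2)$, where
$\|E\|=e^{-\sqrt{4-\lambda}\,l_*/\eps}$. So the transmitted wave has the
amplitude
\[
(s_1s_2+o(1))\,e^{-\sqrt{4-\lambda}\,l_*/\eps},
\]
uniformly on $l$. This wave is the open part of $r$ along the whole second
infinite channel, which gives (2) with $c'=\sqrt2\,l_*$. Theorem \ref{sharp} is
proved.

\end{document}
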